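\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage,enumerate,hyperref}

\newcommand{\ex}{\operatorname{ex}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{quest}[thm]{Question}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\boldsymbol{F}}
\newcommand{\HH}{\boldsymbol{H}}
\newcommand{\GG}{\boldsymbol{G}}
\newcommand{\KK}{\boldsymbol{K}}
\newcommand{\CC}{\boldsymbol{C}}
\newcommand{\cD}{\boldsymbol{\mathcal D}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}

\title{Trivial simplicial complexes: exact results and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A simplicial complex is called trivial if its extremal number eventually equals the lower bound given by counting cliques in its top layer. Axenovich, Gerbner, Liu, and Patk\'os showed that every complex lying between a $k$-uniform matching with $t$ edges and a linear cycle with $2t$ edges attains this bound asymptotically, and they asked for a characterisation of the trivial complexes.

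We prove that all these complexes are trivial, and we determine their extremal numbers exactly, except for the full cycle. For $k\geq4$ this follows from a general theorem on tree-like complexes with a critical edge. We then show that the characterisation problem has no effective solution: in every fixed dimension at least two, it is undecidable whether a given complex is trivial.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{simplicial complex} $\FF$ is a family of subsets of a finite set $V(\FF)$, called edges, that is closed under inclusion and contains the empty set and all singletons. It is \emph{$(k-1)$-dimensional} if its largest edges have size $k$. The \emph{extremal number} $\ex(n,\FF)$ is the largest number of edges in an $n$-vertex complex with no copy of $\FF$. Conlon, Piga, and Sch\"ulke~\cite{CPS} began a systematic study of this function, and Axenovich, Gerbner, Liu, and Patk\'os~\cite{AGLP} linked it to generalised Tur\'an numbers as follows.

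Write $\FF^r$ for the $r$-uniform hypergraph, or \emph{$r$-graph}, formed by the edges of size $r$, and $\cD(H)$ for the downward closure of a hypergraph $H$. Let $\ex_k^{c\ell+}(n,H)$ be the maximum number of cliques of order at least $k$ in an $n$-vertex $H$-free $k$-graph. Taking these cliques together with all smaller sets shows that every $(k-1)$-dimensional complex satisfies
\begin{equation}\label{eq:trivial}
\ex(n,\FF)\geq\ex_k^{c\ell+}(n,\FF^k)+\sum_{r=0}^{k-1}\binom nr.
\end{equation}
Following~\cite{AGLP}, we call $\FF$ \emph{trivial} if equality holds for all large $n$, and \emph{asymptotically trivial} if the two sides differ by $o(n^{k-1})$.

All $1$-dimensional complexes are trivial. In general, \cite[Theorem~1.3]{AGLP} gives four sufficient conditions: (i) $\FF=\cD(\FF^k)$; (ii) the maximal edges are pairwise disjoint; (iii) there are at most two maximal edges; (iv) $\FF$ is one particular complex with three maximal edges. Let $M^k_t$ be the $k$-uniform matching with $t$ edges and $C^k_{2t}$ the $k$-uniform linear cycle with $2t$ edges. By~\cite[Theorem~1.4]{AGLP}, if $k\geq3$ and $M^k_t\subseteq\FF\subseteq\cD(C^k_{2t})$, then $\FF$ is asymptotically trivial and $\ex(n,\FF)=(2^{t-1}+o(1))\binom n{k-1}$.

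Our first result makes this exact. Let $\GG_{n,t}$ be the $n$-vertex complex whose edges are all sets with at most $k-1$ vertices outside a fixed set of size $t-1$. Its number of edges is
\[g(n,t)=2^{t-1}\sum_{r=0}^{k-1}\binom{n-t+1}{r}.\]

\begin{thm}\label{thm:cycle}
Let $k\geq3$, $t\geq2$, and $M^k_t\subseteq\FF\subseteq\cD(C^k_{2t})$. Then $\FF$ is trivial. If $\FF\neq\cD(C^k_{2t})$, then for large $n$ we have $\ex(n,\FF)=g(n,t)$, and $\GG_{n,t}$ is the only extremal complex.
\end{thm}

For example, the complex with maximal edges $\{1,2,3\},\{4,5,6\},\{1,4\}$ has extremal number $n^2-n+2$ for large $n$. This was known up to an additive constant~\cite{CPS}.

For $k\geq4$, Theorem~\ref{thm:cycle} is a special case of a much more general statement. A hypergraph is \emph{edge-degenerate} if its edges can be ordered so that each edge after the first meets the union of its predecessors inside a single one of them.

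\begin{definition}
A $(k-1)$-dimensional complex $\FF$ is \emph{tree-like} if $\FF\subseteq\cD(T)$ for an edge-degenerate $k$-graph $T$. It is \emph{thin} if in addition $\FF\subseteq\cD(R)$, where the $k$-graph $R$ is obtained from a $(k-2)$-partite $(k-2)$-graph $Q$, with multiple edges allowed, by adding two new vertices to each edge.
\end{definition}

In particular, if every edge of an edge-degenerate $k$-graph $T$ has two vertices of degree one, then all $(k-1)$-dimensional subcomplexes of $\cD(T)$ are thin.

A \emph{colouring} of a complex is a proper colouring of its graph of $2$-edges. A \emph{cover} of $\FF$ is a vertex set meeting all its $k$-edges. For a thin complex $\FF$ we define four numbers:
\begin{itemize}
\item $\tau(\FF)$ is the least size of a cover;
\item $\sigma(\FF)$ is the least size of a colour class in a $k$-colouring;
\item $\lambda(\FF)$ is the largest number of edges in a complex that contains no induced subcomplex $\FF[S]$ with $S$ a cover;
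\item $\Lambda(\FF)$ is defined like $\lambda(\FF)$, using only those $S$ for which $\FF-S$ is $(k-1)$-colourable.
\end{itemize}
In the last two definitions, the copy of $\FF[S]$ need not be induced in the host. A simplex on $\tau-1$ vertices contains no such $\FF[S]$, while any $\sigma$ vertices contain a copy of a smallest colour class. Hence
\begin{equation}\label{eq:chain}
2^{\tau(\FF)-1}\leq\lambda(\FF)\leq\Lambda(\FF)\leq2^{\sigma(\FF)-1}.
\end{equation}

\begin{thm}\label{thm:thin}
Let $k\geq3$ and let $\FF$ be a thin $(k-1)$-dimensional complex.
\begin{enumerate}[(a)]
\item We have $(\lambda(\FF)-o(1))\binom n{k-1}\leq\ex(n,\FF)\leq(\Lambda(\FF)+o(1))\binom n{k-1}$. If $\FF=\cD(\FF^k)$, then $\lambda(\FF)=\Lambda(\FF)$.
\item If $\sigma(\FF)=\tau(\FF)=t$, then $\FF$ is asymptotically trivial and $\ex(n,\FF)=(2^{t-1}+o(1))\binom n{k-1}$.
\item Under the assumption of (b), $\ex(n,\FF)=g(n,t)$ holds for large $n$ if and only if some $t-1$ vertices meet all but one of the $k$-edges of $\FF$. In that case $\FF$ is trivial and $\GG_{n,t}$ is the only extremal complex.
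\end{enumerate}
\end{thm}

For $k\geq4$, part (c) contains cases (ii) and (iv) above, as well as the instances of (iii) not covered by (i). Part (a) determines the asymptotics of the right-hand side of~\eqref{eq:trivial} for every thin complex.

The closest earlier results concern uniform hypergraphs. F\"uredi and Jiang~\cite{FJ} found the asymptotic Tur\'an number of every subgraph of a hypergraph $T$ as above for $k\geq4$, and obtained exact results in the presence of a critical edge. Kostochka, Mubayi, and Verstra\"ete~\cite{KMV} solved the problem for linear paths and cycles. We follow the scheme of these papers, passing from asymptotics to stability to an exact result. Zhou, Zhao, and Yuan~\cite{ZZY} counted cliques in hypergraphs avoiding expansions of star forests, linear forests, and disjoint cycles. This corresponds to complexes with $\FF=\cD(\FF^k)$.

One would like to complete such lists of sufficient conditions, and~\cite[Problem~8.1]{AGLP} asks for a characterisation of the trivial $(k-1)$-dimensional complexes for each $k\geq3$. Our last result shows that no effective characterisation exists.

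\begin{thm}\label{thm:undec}
For every fixed $k\geq3$, no algorithm decides whether a given $(k-1)$-dimensional complex is trivial. In fact, the set of trivial $(k-1)$-dimensional complexes is not recursively enumerable. Both statements remain true for tree-like complexes for which the two sides of~\eqref{eq:trivial} differ by $O(1)$.
\end{thm}

Li and Liu~\cite{LL} recently proved that exact comparison of hypergraph Tur\'an densities is undecidable. We do not use their results. Our top layers have Tur\'an density zero, and the undecidability lies in the constant term of $\ex(n,\FF)$.

Sections~\ref{sec:not} and~\ref{sec:prelim} contain notation and tools. Theorems~\ref{thm:thin}, \ref{thm:cycle}, and~\ref{thm:undec} are proved in Sections~\ref{sec:thin}, \ref{sec:cycle}, and~\ref{sec:undec}, respectively. Section~\ref{sec:conc} records what remains open.

\section{Notation and definitions}\label{sec:not}

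Throughout, $k\geq3$ is fixed and $n$ is large. We write $e(\HH)$ for the number of edges of $\HH$, and $\HH-A$ for the subcomplex induced on $V(\HH)\setminus A$. Note that $e(\HH)\leq2^{|A|}e(\HH-A)$. The \emph{join} of two vertex-disjoint complexes consists of all unions of an edge of the first with an edge of the second. For a family $\cF$, we let $\ex(n,\cF)$ be the largest number of edges in an $n$-vertex complex containing no member of $\cF$. An \emph{$r$-box} is a complete $r$-partite $r$-graph.

The \emph{link} of a vertex $v$ in $\HH$ is the $(k-1)$-graph $\{e\setminus\{v\}:v\in e\in\HH^k\}$. For a $(k-1)$-graph $Y$ without isolated vertices, the \emph{cone} $\CC(Y)$ is the downward closure of $\{e\cup\{a\}:e\in Y\}$, where the \emph{apex} $a$ is a new vertex. For a graph $T$, the $(k-1)$-graph $T^+$ is obtained by adding $k-3$ new vertices to each edge.

If $\tau(\FF)\geq t$, then the top layer $\GG_{n,t}^k$ is $\FF^k$-free, and all larger edges of $\GG_{n,t}$ are cliques in it. Therefore
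\begin{equation}\label{eq:g}
g(n,t)\leq\ex_k^{c\ell+}(n,\FF^k)+\sum_{r=0}^{k-1}\binom nr\leq\ex(n,\FF).
\end{equation}

\section{Preliminary results}\label{sec:prelim}

We use three known facts. The second is a weak form of the Kruskal--Katona theorem.

\begin{lem}[Erd\H os~\cite{Er}]\label{lem:box}
For fixed $r,\ell\geq1$, an $n$-vertex $r$-graph containing no $r$-box with parts of size $\ell$ has $o(n^r)$ edges.
\end{lem}

\begin{lem}[see~\cite{Lo}]\label{lem:KK}
If $\cA$ is a family of $r$-sets, $r\geq1$, then at most $|\cA|^{(r+1)/r}$ sets of size $r+1$ have all their $r$-subsets in $\cA$.
\end{lem}

\begin{lem}[{\cite[Lemma~3.4]{AGLP}}, see also~\cite{FJ}]\label{lem:full}
Let $r\geq2$. A non-empty $r$-graph in which every $(r-1)$-set lies in no edge or in at least $\ell$ edges contains every edge-degenerate $r$-graph with at most $\ell$ vertices.
\end{lem}

The usual deletion argument turns the last lemma into a bound for complexes.

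\begin{lem}\label{lem:shadow}
Let $\FF\subseteq\cD(T)$, where $T$ is an edge-degenerate $k$-graph with at most $\ell$ vertices. Let $\HH$ be $\FF$-free and let $\cB$ be a family of $(k-1)$-sets. Then at most $2^\ell|\cB|$ edges of $\HH$ of size at least $k-1$ have all their $(k-1)$-subsets in $\cB$.
\end{lem}

\begin{proof}
Consider the complex generated by these edges. If it has a $(k-1)$-edge, then by Lemma~\ref{lem:full} some $(k-1)$-edge lies in fewer than $\ell$ edges of size $k$, and so in at most $2^\ell$ edges. Delete these edges and repeat. There are at most $|\cB|$ steps.
\end{proof}

Fix $\ell\geq k$. Let $V'$ be a set with $2n/3\leq|V'|\leq n$, and let $\cM$ be a family of $(k-1)$-subsets of $V'$. A $(k-2)$-set $c\subseteq V'$ is \emph{$\cM$-good} if for every set $Z$ of at most $\ell$ vertices there is an $\ell$-set $X\subseteq V'\setminus(c\cup Z)$ such that $c\cup X$ contains no member of $\cM$.

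\begin{lem}\label{lem:good}
The number of $(k-2)$-subsets of $V'$ that are not $\cM$-good is at most $(8\ell)^k|\cM|/n$.
\end{lem}

\begin{proof}
Put $\gamma=(4\ell)^{-k}$. Call a set $B$ of size $j\leq k-2$ \emph{heavy} if it lies in more than $\gamma n^{k-1-j}$ members of $\cM$. There are at most $\binom{k-1}j|\cM|/(\gamma n^{k-1-j})$ heavy $j$-sets. So at most $2^k|\cM|/(\gamma n)$ sets $c$ have a heavy subset. For any other $c$, choose $X$ uniformly at random. The expected number of members of $\cM$ in $c\cup X$ is at most
\[\sum_{B\subseteq c}\gamma n^{k-1-|B|}(2\ell/n)^{k-1-|B|}<1.\qedhere\]
\end{proof}

\section{Thin simplicial complexes}\label{sec:thin}

Fix a thin complex $\FF$ together with $T$, $R$, and $Q$ as in the definition, and let $\ell$ be at least the number of vertices of $T$ and of $R$. Each edge of $R$ consists of its \emph{core}, which is an edge of $Q$, and two \emph{private} vertices.

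\begin{lem}\label{lem:structure}
For every $\varepsilon>0$ there is a constant $C$ such that every $n$-vertex $\FF$-free complex $\HH$ has a set $W$ of at most $C$ vertices with the following property: all but $\varepsilon n^{k-1}$ edges have exactly $k-1$ vertices outside $W$.
\end{lem}

\begin{proof}
For a $(k-2)$-set $c$, consider the graph of all pairs $p$ with $c\cup p\in\HH^k$. Call $c$ \emph{rich} if this graph has a matching of size $\ell$. A box of rich sets with parts of size $\ell$ would contain $Q$, which we could extend greedily to a copy of $R$. So there are $o(n^{k-2})$ rich sets by Lemma~\ref{lem:box}. For every other $c$, fix a vertex cover $W_c$ of its graph with $|W_c|\leq2\ell$.

Let $\cA_x=\{c:x\in W_c\}$, so that $\sum_x|\cA_x|\leq2\ell n^{k-2}$. For a small $\delta>0$ let $W=\{x:|\cA_x|\geq\delta n^{k-2}\}$. Then $|W|\leq2\ell/\delta$. Call a $(k-1)$-set $b$ \emph{exceptional} if one of the following holds:
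\begin{itemize}
\item $b$ contains a rich set;
\item $b=c\cup\{v\}$ with $v\in W_c$;
\item for some $x\notin W$, all $(k-2)$-subsets of $b$ lie in $\cA_x$.
\end{itemize}
There are $o(n^{k-1})$ sets of the first two kinds. By Lemma~\ref{lem:KK}, the number of sets of the third kind is at most
\[\sum_{x\notin W}|\cA_x|^{(k-1)/(k-2)}\leq2\ell\delta^{1/(k-2)}n^{k-1}.\]

Suppose that $b$ is not exceptional and $b\cup\{x\}\in\HH^k$. For each $v\in b$, the cover $W_{b\setminus\{v\}}$ meets $\{v,x\}$ and misses $v$, so it contains $x$. Hence $x\in W$. It follows that if an edge has at least $k$ vertices outside $W$, then all its $(k-1)$-subsets are exceptional. By Lemma~\ref{lem:shadow} there are at most $\varepsilon n^{k-1}/2$ such edges when $\delta$ is small. Finally, only $O(n^{k-2})$ edges have at most $k-2$ vertices outside $W$.
\end{proof}

Given $\HH$ and $W$ as in the lemma and a $(k-1)$-set $b$ disjoint from $W$, put $\KK_b=\{f\subseteq W:f\cup b\in\HH\}$. Then
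\begin{equation}\label{eq:sum}
e(\HH)\leq\sum_be(\KK_b)+\varepsilon n^{k-1}.
\end{equation}
Suppose that $\KK_b=\KK$ for all $b$ in a $(k-1)$-box with parts of size $\ell$. Then $\HH$ contains the join of $\KK$ with the closure of this box. So $\KK$ contains no $\FF[S]$ for which $\FF-S$ is $(k-1)$-colourable. There are boundedly many choices of $\KK$, so Lemma~\ref{lem:box} gives:
\begin{equation}\label{eq:typical}
\text{for all but $o(n^{k-1})$ sets $b$, $\KK_b$ contains no such $\FF[S]$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:thin} (a) and (b)]
The upper bound follows from~\eqref{eq:sum} and~\eqref{eq:typical}. For the lower bound, take a complex $\KK$ attaining $\lambda(\FF)$ and join it with the complex of all sets of size at most $k-1$ on the remaining vertices. In a copy of $\FF$, the vertices lying in $\KK$ would form a cover $S$ with $\FF[S]\subseteq\KK$, which is impossible.

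Suppose $\FF=\cD(\FF^k)$ and let $S$ be a cover. Colour $Q$ with $k-2$ colours. Every $k$-edge of $\FF$ has at most $k-1$ vertices outside $S$, so its private vertices can be coloured to give a $(k-1)$-colouring of $\FF-S$. Thus $\lambda(\FF)=\Lambda(\FF)$.

Part (b) follows from (a), \eqref{eq:chain}, and~\eqref{eq:g}.
\end{proof}

Next we prove stability.

\begin{lem}\label{lem:stab}
Let $\sigma(\FF)=t$, and let $\HH$ be an $n$-vertex $\FF$-free complex with $e(\HH)\geq(2^{t-1}-o(1))\binom n{k-1}$. Then there is a set $A$ of $t-1$ vertices such that $A\cup b\in\HH$ for all but $o(n^{k-1})$ sets $b$ of size $k-1$.
\end{lem}

\begin{proof}
Fix $\varepsilon>0$ and take $W$ from Lemma~\ref{lem:structure}. The constants in $O(\varepsilon)$ below depend only on $\FF$. Let $\cM$ be the family of those $b$ for which $\KK_b$ is not a full simplex on $t-1$ vertices. By~\eqref{eq:typical}, almost every $\KK_b$ has at most $t-1$ vertices. Hence~\eqref{eq:sum} gives $|\cM|\leq2\varepsilon n^{k-1}$. For $b\notin\cM$ let $A_b=V(\KK_b)$.

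For a $(k-2)$-set $c$ disjoint from $W$, let $A(c)$ be the set of $x\in W$ such that $c\cup\{x,v\}\in\HH^k$ for at least $\ell$ vertices $v\notin W$. We claim that only $o(n^{k-2})$ of the $\cM$-good sets satisfy $|A(c)|\geq t$.

Otherwise there are a $t$-set $X\subseteq W$ and a box, with parts of size $\ell$, of $\cM$-good sets $c$ with $X\subseteq A(c)$. Let $S$ be a colour class of size $t$ in a $k$-colouring of $\FF$. Map $S$ onto $X$, and map $V(Q)\setminus S$ into the box according to the partition of $Q$. For each $e\in R$ that meets $S$, map further private vertices of $e\setminus S$ into the box until $\min\{|e\setminus S|,k-2\}$ vertices of $e$ lie in distinct parts. Now for every $e\in R$, the vertices of $e\setminus S$ mapped so far lie in an edge $c$ of the box. We finish the edges of $R$ one by one.
\begin{itemize}
\item If $|e\cap S|\geq2$, then all of $e$ is mapped. Each edge of $\FF$ inside $e$ has at most one vertex in $S$, so its image lies in some $c\cup\{x\}\in\HH$ with $x\in X$.
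\item If $e\cap S$ is a single vertex, with image $x$, then one private vertex remains. Map it to an unused $v\notin W$ with $c\cup\{x,v\}\in\HH^k$.
\item If $e\cap S=\emptyset$, then $e\notin\FF$. As $c$ is $\cM$-good, we can map the two private vertices to unused vertices so that every proper subset of $e$ becomes an edge of $\HH$.
\end{itemize}
This embeds $\FF$ in $\HH$, and the claim follows.

By the claim and Lemma~\ref{lem:good}, all but $O(\varepsilon n^{k-2})$ sets $c$ have $|A(c)|\leq t-1$. For such a $c$ and all but at most $\ell|W|$ vertices $v\notin W\cup c$, either $c\cup\{v\}\in\cM$ or $A_{c\cup\{v\}}\subseteq A(c)$. In the latter case $A_{c\cup\{v\}}=A(c)$. So if $b,b'$ is a random pair of $(k-1)$-sets outside $W$ differing in one element, then $A_b$ and $A_{b'}$ are defined and equal with probability $1-O(\varepsilon)$. Exchanging one element at a time, we get the same conclusion for two random disjoint sets. By averaging, some $A$ equals $A_b$ for all but $O(\varepsilon n^{k-1})$ sets $b$. Since $\varepsilon$ was arbitrary, we are done.
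\end{proof}

The following count will be used twice. For a set $A$ of $t-1$ vertices of $\HH$, let $\cM_A$ be the family of $(k-1)$-sets $b$ disjoint from $A$ with $A\cup b\notin\HH$. Let $m=|\cM_A|$, and let $z$ be the number of edges of size at least $k$ in $\HH-A$. Then
\begin{equation}\label{eq:count}
e(\HH)\leq g(n,t)-m+2^{t-1}z.
\end{equation}
In particular, if $e(\HH)\geq g(n,t)$ and $z\leq2^{-t}m$, then $m=z=0$ and $\HH=\GG_{n,t}$.

\begin{proof}[Proof of Theorem~\ref{thm:thin} (c)]
If no $t-1$ vertices meet all but one of the $k$-edges of $\FF$, then adding a $k$-edge to $\GG_{n,t}$ keeps it $\FF$-free. So $\ex(n,\FF)>g(n,t)$.

Now let $S$ be a set of $t-1$ vertices meeting all $k$-edges except $e_0$. Let $\HH$ be $\FF$-free with $e(\HH)\geq g(n,t)$, and take $A$ from Lemma~\ref{lem:stab}. Then $m=o(n^{k-1})$.

Suppose that a $k$-edge $e$ of $\HH-A$ contains an $\cM_A$-good set $c$. Choose an $\ell$-set $X$ disjoint from $A\cup e$ such that $c\cup X$ contains no member of $\cM_A$. Map $S$ onto $A$, map $e_0$ onto $e$ with its core going to $c$, and map the other vertices of $\FF$ into $X$. An edge $f\not\subseteq e_0$ of $\FF$ avoids the private vertices of $e_0$ and has at most $k-1$ vertices outside $S$. So its image lies in $A\cup b$ for some $(k-1)$-set $b\subseteq c\cup X$, and is therefore an edge of $\HH$. This gives a copy of $\FF$, a contradiction.

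Thus no edge of size at least $k$ in $\HH-A$ contains an $\cM_A$-good set. Lemmas~\ref{lem:good}, \ref{lem:KK}, and~\ref{lem:shadow} now give
\[z\leq2^\ell\left(\frac{(8\ell)^km}{n}\right)^{(k-1)/(k-2)}=O\left(m\left(\frac m{n^{k-1}}\right)^{1/(k-2)}\right)\leq2^{-t}m.\]
Hence $\HH=\GG_{n,t}$, and $\FF$ is trivial by~\eqref{eq:g}.
\end{proof}

\section{Subcomplexes of linear cycles}\label{sec:cycle}

For $k=3$ we need two results on $3$-graphs.

\begin{lem}\label{lem:known}
Let $t\geq2$ and let $G$ be an $n$-vertex $C^3_{2t}$-free $3$-graph.
\begin{enumerate}[(a)]
\item \textup{\cite[Theorem~3.3]{AGLP}} For each fixed $r\geq3$, $G$ has at most $\binom{t-1}{r-2}\binom n2+o(n^2)$ cliques of order $r$.
\item \textup{\cite[Theorem~6.2]{KMV}} If $G$ has $(t-1+o(1))\binom n2$ edges, then some $t-1$ vertices meet all but $o(n^2)$ of them.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
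Let $e_1,\dots,e_{2t}$ be the edges of the cycle and let $e_i\cap e_{i+1}=\{v_i\}$, with indices modulo $2t$. The complex $\cD(C^k_{2t})$ is trivial by~\cite[Theorem~1.3~(i)]{AGLP}. So we may assume that $e_1,e_3,\dots,e_{2t-1}\in\FF$ and $e_{2t}\notin\FF$. Then $\tau(\FF)=\sigma(\FF)=t$, and $S=\{v_2,v_4,\dots,v_{2t-2}\}$ meets every $k$-edge of $\FF$ except $e_1$.

The complex $\FF$ is tree-like. Indeed, enlarge the triples $\{v_0,v_i,v_{i+1}\}$, $1\leq i\leq2t-2$, to $k$-sets by new vertices, and list them before the edges of the cycle. For $k\geq4$ it is also thin, with $Q=C^{k-2}_{2t}$, and Theorem~\ref{thm:thin}~(c) applies.

Let $k=3$ and write $e_i=\{v_{i-1},v_i,w_i\}$. Let $\HH$ be $\FF$-free with $e(\HH)\geq g(n,t)$. Then $\HH^3$ is $C^3_{2t}$-free, and all edges of $\HH$ have fewer than $4t$ vertices. The bounds in Lemma~\ref{lem:known}~(a), together with $\binom n2$ pairs, add up to $(2^{t-1}+o(1))\binom n2$. So each bound is asymptotically attained, and Lemma~\ref{lem:known}~(b) gives a set $A$ of $t-1$ vertices such that $\HH-A$ has $o(n^2)$ triples. By Lemma~\ref{lem:shadow} we have $z=o(n^2)$, and then $m=o(n^2)$ by~\eqref{eq:count}.

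Let $U$ be the set of vertices of degree at least $n/10$ in the graph $\cM_A$. Then $|U|\leq20m/n=o(n)$. Fix a small $\varepsilon>0$, and call a vertex \emph{active} if it has degree at least $\varepsilon n$ in $\HH^2$. All vertices outside $U\cup A$ are active.

We claim that no triple of $\HH-A$ contains a vertex outside $U$ together with another, active, vertex. Otherwise, use this triple as $e_1$, the first vertex as $v_1$, and the second as $v_0$. Map $S$ onto $A$. As $m=o(n^2)$ and $|U|=o(n)$, the vertex $v_0$ has two unused neighbours outside $U\cup A$ that do not form a pair of $\cM_A$. Use them as $v_{2t-1}$ and $w_{2t}$, so that all pairs in $e_{2t}$ are edges of $\HH$. Choose $v_3,v_5,\dots,v_{2t-3}$ arbitrarily among the unused vertices outside $U$. For $2\leq i\leq2t-1$, the edge $e_i$ now has one vertex in $A$ and one vertex $v$ outside $U\cup A$. Choose an unused $w_i$ with $\{v,w_i\}\notin\cM_A$. This embeds $\FF$ and proves the claim.

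So every pair inside a triple of $\HH-A$ lies in $U$ or contains an inactive vertex, and inactive vertices belong to $U$. There are at most $|U|^2+\varepsilon n|U|\leq21\varepsilon m$ such pairs. For small $\varepsilon$, Lemma~\ref{lem:shadow} gives $z\leq2^{-t}m$. Hence $\HH=\GG_{n,t}$, and $\FF$ is trivial by~\eqref{eq:g}.
\end{proof}

\section{Triviality is undecidable}\label{sec:undec}

We first show that a single complex can simulate a finite family of cones. We then design a family whose extremal complexes encode tilings.

\subsection{From a family to a single complex}

Call a $(k-1)$-dimensional complex \emph{conical} if it is contained in $\CC(Y)$ for an edge-degenerate $(k-1)$-graph $Y$. Disjoint unions of conical complexes are tree-like. Formulas similar to the next one are known for expansions of star forests~\cite{KP,ZZY}.

\begin{prop}\label{prop:family}
Let $\cF=(\FF_1,\dots,\FF_j)$ be a list of conical complexes, contained in cones with at most $\ell$ vertices, where $\FF_1$ is the cone over a matching. Let $\FF$ be the disjoint union of $\FF_1,\dots,\FF_j$ and $\ell+2$ further copies of $\FF_1$, and let $t=j+\ell+2$. Then for large $n$,
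\[\ex(n,\FF)=2^{t-1}\ex(n-t+1,\cF).\]
\end{prop}

\begin{proof}
The join of an $\cF$-free complex with a simplex on $t-1$ vertices is $\FF$-free, since one of the $t$ parts of $\FF$ would have to avoid the simplex. This gives the lower bound.

Let $\HH$ be extremal, so that $e(\HH)\geq g(n,t)$. Let $A$ be the set of vertices lying in more than $(t+1)\ell n^{k-2}$ edges of size $k$. If $v\in A$ and we delete at most $t\ell$ other vertices, then the link of $v$ retains more than $\ell n^{k-2}$ edges. It therefore has a non-empty subgraph to which Lemma~\ref{lem:full} applies. So the vertices of $A$ can be used greedily as apexes of any parts of $\FF$. In particular, $|A|\leq t-1$. If $|A|=t-1$, then $\HH-A$ is $\cF$-free, and we are done because $e(\HH)\leq2^{t-1}e(\HH-A)$.

Suppose $|A|\leq t-2$. Each vertex $v\notin A$ lies in $O(n^{k-2})$ edges, by Lemma~\ref{lem:shadow} applied to the $(k-1)$-subsets of the $k$-edges through $v$. So deleting boundedly many vertices from $\HH-A$ removes $O(n^{k-2})$ edges.

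If $|A|\geq j$, then $\HH-A$ has fewer than $t-|A|$ disjoint copies of $\FF_1$, so such a deletion makes it $\FF_1$-free. The complex $\FF_1$ is thin with $\sigma(\FF_1)=1$. Thus Theorem~\ref{thm:thin} gives $e(\HH)\leq(2^{t-2}+o(1))\binom n{k-1}$.

If $|A|<j$, then, as $\HH-A$ is $\FF$-free, such a deletion makes it $\FF_i$-free for some $i$. Lemma~\ref{lem:shadow} gives $e(\HH)\leq(2^{j+\ell}+o(1))\binom n{k-1}$. Both bounds contradict $e(\HH)\geq g(n,t)$.
\end{proof}

\subsection{The family associated with a set of tiles}

Call $p\in\{-1,0,1\}^2$ a \emph{side} if it has one non-zero coordinate, and a \emph{corner} if it has two. A side $p$ and a corner $q$ are \emph{incident} if they agree in the non-zero coordinate of $p$. There are eight incident pairs. A \emph{Wang tile} $\theta$ assigns a colour $\theta_p\in\mathbb N$ to each side $p$, and we put $\theta_q=0$ for corners. A finite set $\Theta$ of tiles \emph{tiles a torus} if for some $N\geq1$ there is a map $\theta\colon\ZZ_N^2\to\Theta$ with $\theta(z)_p=\theta(z+p)_{-p}$ for all $z$ and all sides $p$.

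\begin{thm}[Gurevich and Koryakov~\cite{GK}]\label{thm:GK}
It is undecidable whether a finite set of Wang tiles tiles a torus.
\end{thm}

Fix a non-empty $\Theta$ and put $\mu=4k$. A \emph{label} is a triple $(\chi,p,c)$ with $\chi\in\{0,2\}^2\subseteq\ZZ_4^2$, where either $p$ is a side and $c$ is a colour used in $\Theta$, or $p$ is a corner and $c=0$. We identify the labels with distinct multiples of $3$, all at least $k+7$, so that side labels are larger than corner labels. A \emph{label star} is a star whose number of edges is a label. The \emph{parity star} is $K_{1,k+1}$.

We define three kinds of \emph{model graphs}. Each is a disjoint union of the stars listed below and of isolated edges.
\begin{itemize}
\item The \emph{plain graph} has a parity star.
\item The \emph{object graph} of class $\xi\in\ZZ_4^2\setminus\{0,2\}^2$ and colour $c$ has a parity star, and $\mu$ stars for each label $(\chi,p,c)$ with $\chi+p=\xi$. If $\xi$ has one odd coordinate, there are two such labels and we speak of a \emph{side object}. If it has two, then $c=0$, there are four such labels, and we speak of a \emph{corner object}.
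\item A \emph{cell graph} of class $\chi\in\{0,2\}^2$ and tile $\theta\in\Theta$ has $k-2$ stars with label $(\chi,p,\theta_p)$ for each side $p$, and one star with label $(\chi,q,0)$ for each corner $q$. It comes in two versions, with and without a parity star.
\end{itemize}
Let $s$ be the largest total number of edges in the listed stars of a model graph, and put $d=k(s+1)$. We add isolated edges so that cell graphs have $d+1$ edges and the other model graphs have $d$ edges. Note that a cell graph has $4k-4<2\mu$ label stars.

A forest is \emph{critical} if it is a subgraph of a cell graph and has at least $d-1$ edges. In it, each label star has lost at most two edges, so its label can be recovered by rounding up to a multiple of $3$. For each incident pair $p,q$, the centres of the $k-1$ stars belonging to $p$ and $q$ form a \emph{required set}. So a critical forest has eight required sets.

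\begin{obs}\label{obs:embed}
If a critical forest is embedded in a model graph, then the latter is a cell graph, and required sets are mapped to required sets.
\end{obs}

\begin{proof}
The embedding misses at most two edges of the model graph, and each star receives at most one component. So the components with at least $k+5$ edges correspond bijectively to the label stars, with the same labels. Only cell graphs have $4k-4$ label stars.
\end{proof}

Let $\cF$ consist of the following complexes:
\begin{enumerate}[(F1)]
\item $\CC(T^+)$, for every forest $T$ with at most $d+2$ edges and no isolated vertices that is not a subgraph of a model graph;
\item if $k\geq4$, the cones over the $(k-1)$-uniform linear triangle and over each pair of $(k-1)$-sets sharing at least two vertices;
\item $\CC(T^+)$ with the set $f$ and its subsets added as edges, for every critical forest $T$ and every required set $f$ of $T$.
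\end{enumerate}
Let $\cF'$ be the list obtained by replacing each complex in (F3) with $\CC(T^+)$.

All these complexes are conical. For (F3), list $f$ before the edges of $T^+$. For the linear triangle, first list a new edge containing its three vertices of degree two. The cone over the matching with $d+2$ edges belongs to (F1). Put
\[h(n)=\sum_{r=0}^{k-1}\binom nr+\frac{dn}k.\]

\subsection{The upper bound and its equality case}

We say that a vertex \emph{requires} the required sets of the forest that describes its link; this forest is defined in the following proof.

\begin{lem}\label{lem:upper}
Every $n$-vertex $\cF$-free complex $\HH$ has at most $h(n)$ edges. If equality holds, then every link has the form $L^+$ for a model graph $L$, and every set required by some vertex is required by exactly $2\mu$ vertices.
\end{lem}

\begin{proof}
The path with three edges appears in (F1). If $k\geq4$, then every link is linear and has no linear triangle and no linear path with three edges. So the link of $v$ is $T_v^+$ for a star forest $T_v$, and $\HH$ has no edges of size greater than $k$. If $k=3$, then the components of the link are stars and triangles. In this case we obtain $T_v$ by deleting one edge from each triangle. In both cases, (F1) shows that $T_v$ is a subgraph of a model graph $L$. Call $v$ \emph{critical} if $T_v$ is.

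Let $w(v)=\sum k/|e|$, summed over the edges $e\ni v$ of size at least $k$. An edge of a star contributes $1$ to $w(v)$. A triangle contributes at most $3+\frac34$, and it occupies a star of $L$ with at least four edges. Hence $w(v)\leq|E(L)|$, with equality only if the link is $L^+$.

Suppose that $L$ is a cell graph and $w(v)\geq d$. Then no triangle occupies a label star, so there is at most one triangle. Thus $|E(T_v)|\geq w(v)-\frac74$, and $v$ is critical. We conclude that $w(v)\leq d+1$ for critical $v$ and $w(v)\leq d$ for all other $v$. In both cases equality forces the link to be $L^+$.

By (F3), the eight sets required by a critical vertex $v$ are not edges of $\HH$. Let $f$ be one of them and let $y\in f$ be the centre of a star with a side label. The number of $k$-edges containing $v$ and $y$ exceeds every corner label. So $T_y$ lies in a side object graph or in a cell graph, and has at most $2\mu$ stars with at least $k+5$ edges. Every vertex requiring $f$ is the centre of one of these stars. Hence $f$ is required by at most $2\mu=8k$ vertices.

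If there are $a$ critical vertices, then at least $8a/(8k)=a/k$ sets of size $k-1$ are missing from $\HH$. Therefore
\[e(\HH)\leq\sum_{r=0}^{k-1}\binom nr-\frac ak+\frac1k\sum_vw(v)\leq h(n),\]
and equality forces equality in all the estimates above.
\end{proof}

\begin{lem}\label{lem:tiling}
Let $n$ be odd and let $\HH$ be an $n$-vertex $\cF$-free complex with $h(n)$ edges. Then $\HH$ is not $\cF'$-free, and $\Theta$ tiles a torus.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:upper}, each vertex is plain, an object, or a cell, according to its link. The pairs lying in exactly $k+1$ edges of size $k$ form a matching that covers all vertices other than cells. As $n$ is odd, there is a cell. In particular, $\HH$ is not $\cF'$-free.

Say that two vertices are \emph{joined} with label $\kappa$ if exactly $\kappa$ edges of size $k$ contain both. For a cell $v$ of class $\chi$ and tile $\theta$, and a side or corner $p$, let $O_p(v)$ be the set of vertices joined to $v$ with label $(\chi,p,\theta_p)$.

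Fix a side $p$, and let $q$ be either of the corners incident with it. Exactly $2\mu$ cells require $f=O_p(v)\cup O_q(v)$, and each of them is joined to all vertices of $f$. A cell is joined to fewer than $2\mu$ vertices, so $f$ consists of objects. The labels show that those in $O_p(v)$ have class $\chi+p$ and the one in $O_q(v)$ has class $\chi+q$.

Any $y\in O_p(v)$ is a side object, and so is joined to exactly $2\mu$ vertices. These must be the cells requiring $f$, for both choices of $q$. Let $B_p(v)$ consist of the $\mu$ cells joined to $y$ with label $(\chi,p,\theta_p)$. Let $B'_p(v)$ consist of the other $\mu$ cells, whose label is $(\chi+2p,-p,\theta_p)$. Comparing the classes of the objects in $f$, we get
\begin{align}
O_p(u)&=O_p(v),&O_q(u)&=O_q(v)&&\text{for }u\in B_p(v),\label{eq:same}\\
O_{-p}(u)&=O_p(v),&O_{q-2p}(u)&=O_q(v)&&\text{for }u\in B'_p(v).\label{eq:next}
\end{align}

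The corner object in $O_q(v)$ is joined to exactly $\mu$ vertices with label $(\chi,q,0)$. By~\eqref{eq:same}, these form $B_p(v)$. So the two sides incident with $q$ give the same set $B_p(v)$, and hence all four sides do. Call this set the \emph{block} of $v$. By~\eqref{eq:same}, all cells in it have the same class, the same sets $O_p$, and the same tile. The blocks partition the cells, and an object is joined to at most one block of each class.

The set $B'_p(v)$ is itself a block. So $\alpha_p\colon B_p(v)\mapsto B'_p(v)$ is a permutation of the blocks, with inverse $\alpha_{-p}$. The colour of a block on side $p$ equals the colour of its image on side $-p$.

Let $p=(1,0)$, $p'=(0,1)$, and $q=p+p'$. Applying~\eqref{eq:next} twice shows that both $\alpha_p\alpha_{p'}$ and $\alpha_{p'}\alpha_p$ send the block of $v$ to the block of class $\chi+2q$ joined to the object in $O_q(v)$. So $\alpha_p$ and $\alpha_{p'}$ commute. Let $N$ be a common multiple of their orders and fix a block $B$. Placing the tile of $\alpha_p^{z_1}\alpha_{p'}^{z_2}(B)$ at $(z_1,z_2)$ gives a tiling of $\ZZ_N^2$.
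\end{proof}

\subsection{Constructions}

We realise prescribed links by a standard switching argument.

\begin{lem}\label{lem:fill}
Fix $D$ and let $n$ be large. Let $\Gamma$ be an $n$-vertex graph of maximum degree at most $D$, and let $J$ be a multigraph whose edges are edges of $\Gamma$. Let $1\leq d_v\leq D$ be integers such that $d_v\geq k\deg_J(v)$ and $k$ divides $\sum_vd_v$. Then there is a $k$-graph with degrees $d_v$ such that:
\begin{itemize}
\item each pair of $\Gamma$ lies in as many edges as its multiplicity in $J$;
\item every other pair lies in at most one edge;
\item no edge contains two pairs of $\Gamma$.
\end{itemize}
\end{lem}

\begin{proof}
Take $\sum_vd_v/k$ lists, each with $k$ positions. For each edge of $J$, counted with multiplicity, write its endpoints into two positions of a separate list. Call all other positions \emph{free}, and fill them so that each $v$ occurs $d_v$ times in total. Every vertex occurs in a free position.

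A \emph{conflict} is a pair of positions in one list, at least one of them free, whose entries are equal, are adjacent in $\Gamma$, or occur together in another list. Consider a conflict with entry $u$ in a free position. The graph formed by $\Gamma$ and all pairs sharing a list has bounded degree, so it has a vertex $u'$ at distance at least $3$ from $u$. Swap this occurrence of $u$ with a free occurrence of $u'$.

A swap never creates equal entries in a list, so we can first remove all conflicts of that kind. After that, each swap removes a conflict and creates none. When no conflicts remain, the lists form the desired $k$-graph.
\end{proof}

In this $k$-graph the link of $v$ is $T^+$, where $T$ has a star with $i$ edges for each pair at $v$ of multiplicity $i$ in $J$, and $d_v-\deg_J(v)$ further isolated edges.

\begin{lem}\label{lem:lower}
\leavevmode
\begin{enumerate}[(a)]
\item For large $n$, $\ex(n,\cF')=h(n)$ if $n$ is even, and $\ex(n,\cF')=h(n)-1$ if $n$ is odd.
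\item If $\Theta$ tiles a torus, then $\ex(n,\cF)=h(n)$ for infinitely many odd $n$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Every $\cF'$-free complex is $\cF$-free, so the upper bounds follow from Lemmas~\ref{lem:upper} and~\ref{lem:tiling}. For the lower bounds, let $\Gamma$ be a matching with $\lfloor n/2\rfloor$ edges, and let $J$ contain each of them $k+1$ times. Put $d_v=d$ for matched vertices, and $d_v=d-k$ for the unmatched vertex if there is one. Apply Lemma~\ref{lem:fill} and add all sets of size less than $k$. The link of a matched vertex comes from the plain graph. The link of the unmatched vertex comes from a matching with $d-k$ edges, which is a subgraph of the plain graph. By Observation~\ref{obs:embed}, this complex is $\cF'$-free, and it has the required number of edges.

(b) Repeating a tiling, we obtain tilings $\theta$ of $\ZZ_N^2$ for arbitrarily large even $N$. In $\ZZ_{2N}^2$, place $\mu$ cells at each point $2z$. Place $k-2$ objects at each point with one odd coordinate, and one object at each point with two odd coordinates.

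In $J$, join each cell at $2z$ to each object at $2z+p$ with multiplicity $(2z\bmod4,\,p,\,\theta(z)_p)$, for all sides and corners $p$. Give every object, and exactly one cell, its own new plain vertex, joined to it with multiplicity $k+1$. Since $\mu$ is even, the total number $n$ of vertices is odd.

The required sets consist of the objects at a side point together with the object at one of the two adjacent corner points. There are $4N^2$ of them. Let $\Gamma$ consist of the pairs of $J$ and the pairs inside required sets. Put $d_v=d+1$ for cells and $d_v=d$ otherwise.

Lemma~\ref{lem:fill} gives a $k$-graph in which every link comes from a model graph and no edge contains a required set. Add all sets of size less than $k$ other than the required sets. The resulting complex avoids (F1) and (F2) because of its links, and it avoids (F3) by Observation~\ref{obs:embed}. Its number of edges is
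\[\sum_{r=0}^{k-1}\binom nr-4N^2+\frac{dn+\mu N^2}k=h(n).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
From $\Theta$ we can compute the list $\cF$, and then the tree-like complex $\FF$ of Proposition~\ref{prop:family}. The same construction applied to $\cF'$, with the same $\ell$ and $t$, produces $\cD(\FF^k)$. By~\cite[Theorem~1.3~(i)]{AGLP}, the right-hand side of~\eqref{eq:trivial} equals $\ex(n,\cD(\FF^k))$ for large $n$. So for large $n$ the two sides of~\eqref{eq:trivial} differ by
\[2^{t-1}\bigl(\ex(n-t+1,\cF)-\ex(n-t+1,\cF')\bigr).\]
By Lemmas~\ref{lem:upper} and~\ref{lem:lower}~(a), this is $0$ or $2^{t-1}$. By Lemmas~\ref{lem:tiling} and~\ref{lem:lower}, it is non-zero for infinitely many $n$ if and only if $\Theta$ tiles a torus.

Thus $\FF$ is trivial if and only if $\Theta$ tiles no torus. The tile sets that tile a torus are recursively enumerable. By Theorem~\ref{thm:GK}, those that tile no torus are not, and the theorem follows.
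\end{proof}

\section{Concluding remarks}\label{sec:conc}

\subsection{Exact values}
Theorem~\ref{thm:cycle} shows that every complex in its range is trivial, but it gives no formula for $\ex(n,\cD(C^k_{2t}))$ itself. This number exceeds $g(n,t)$, because deleting $t-1$ vertices from the cycle leaves at least two edges. We have also not determined the leading constant for thin complexes with $\lambda(\FF)<\Lambda(\FF)$.

\subsection{Related decision problems}
All complexes built in Section~\ref{sec:undec} are asymptotically trivial, and their extremal complexes have edges of size greater than $k$. So our argument does not settle the following question. Its second part concerns~\cite[Problem~6.2]{CPS}, and $\ex_k$ denotes the ordinary Tur\'an number.

\begin{quest}
Fix $k\geq3$. Is it decidable whether a $(k-1)$-dimensional complex $\FF$ is asymptotically trivial? Is it decidable whether $\ex(n,\FF)=\ex_k(n,\FF^k)+\sum_{r=0}^{k-1}\binom nr$ for all large $n$?
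\end{quest}

\end{document}
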